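\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\LARGE \bf Converse Theorems for Multi-Delay Systems:\\ The Optimal Degree of a Dual Lyapunov-Krasovskii Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peet's dual Lyapunov-Krasovskii condition makes controller synthesis for multi-delay systems convex, but has been known only to be sufficient. We prove that it is also necessary and determine the polynomial degree it requires. First, we show that every stable system has a dual functional of degree at most $(\frac12+o(1))\log M/\log\log M$, where $M$ is the inverse of the stability radius. The bound is explicit, does not depend on the number of states or delays, and allows incommensurate delays. Second, we prove lower bounds which show that the constant $\frac12$ cannot be reduced. Next, we prove that the associated synthesis LMIs converge to the optimal $H_\infty$ state-feedback cost, with no regularity assumption on the plant. Finally, we show by example that both extreme rates for stability are sharp, and that convergence in the $H_\infty$ problem can be merely algebraic.
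\end{abstract}

\section{Introduction}
Stability of a system with delay can be certified by a Lyapunov-Krasovskii functional, and several hierarchies of Linear Matrix Inequalities (LMIs) search for one. These include the piecewise-linear~\cite{gu}, Sum-of-Squares (SOS)~\cite{ppl} and Bessel-Legendre~\cite{sg} hierarchies. Their conditions are not jointly convex in the functional and a controller. Peet~\cite{peet16,peet19} removed this obstacle with a dual inequality, in which the Lyapunov operator must be self-adjoint and preserve the state-space. Whether this structure is conservative was left open in~\cite{peet16}. The method has since been extended to $H_\infty$ synthesis~\cite{peet20} and to partial integral equations~\cite{sdwp}. There too the conditions are sufficient, and the evidence for their accuracy is numerical.

More is known about primal functionals. Peet and Bliman~\cite{pb} showed that polynomial functionals are not conservative. The result closest to ours is due to Bajodek, Seuret and Gouaisbaut~\cite{bsg}, who proved that the Bessel-Legendre LMIs become necessary for a single delay. Their estimate of the degree $d$ rests on approximating the delay Lyapunov matrix, with errors of order $d^{-1/2}$. Faster convergence has been established for other single-delay tests, namely Pad\'e comparison systems~\cite{zkt} and a positivity test built from the Lyapunov matrix~\cite{bgs23}. Lyapunov matrix tests for several delays are surveyed and extended in~\cite{alek}. We are not aware of a converse for the dual condition, or of lower bounds on the degree of a functional near a delay margin.

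In this paper, we prove the converse with the optimal degree. Theorem~\ref{thm:upper} shows that degree $d$ suffices as soon as
\[
d\ge 4a\qquad\text{and}\qquad (d!)^2\ge M(2a)^{2d+2},
\]
where $a$ bounds the system matrices and $1/M$ is the stability radius. Theorem~\ref{thm:lower} gives lower bounds. Together they show that, up to factors exponential in $d$, the error in a regular delay margin lies between $d^{-4d}$ and $d^{-2d}$. Neither exponent can be improved. Theorem~\ref{thm:synth} shows that the synthesis condition of~\cite{peet20} is exact.

Our approach does not approximate a Lyapunov matrix. Instead, we eliminate the polynomial kernel using the Kalman-Yakubovich-Popov (KYP) lemma, which leaves a question about polynomial approximation of $e^{\I\omega s}$. The affine multipliers and the use of Bessel's inequality come from~\cite{sg,bsg}. Frequency-domain interpretations of Legendre and Pad\'e approximation appear in~\cite{zkt,bgs21,pm}.

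The paper is organized as follows. Section~\ref{sec:frame} recalls the dual condition, and Section~\ref{sec:freq} converts it to the frequency domain. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:synth} treats synthesis, and Section~\ref{sec:ex} contains the examples.

\section{Notation}
$W_2$ denotes the functions in $L_2$ whose derivative is in $L_2$, and $\Pi_d$ the polynomials of degree at most $d\ge1$. A prime, or $D$, denotes differentiation in $s$. Sums over $i$ run from $1$ to $K$, and integrals of functions indexed by $i$ are over $[-\tau_i,0]$. The norms $\norm{\cdot}$ and $\norm{\cdot}_1$ of a function are those of $L_2$ and $L_1$. We extend real inner products to complex vectors bilinearly, and real quadratic forms by $q(z)=q(\re z)+q(\im z)$. The letter $c$ denotes a positive constant which is independent of $d$ and may change from line to line.

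\section{A Framework for Dual Lyapunov Inequalities}\label{sec:frame}
We consider the system
\begin{equation}\label{eq:sys}
\dot x(t)=A_0x(t)+\sum_i A_ix(t-\tau_i),\qquad A_i\in\R^{n\times n},\quad 0<\tau_1<\dots<\tau_K=1.
\end{equation}
The normalization $\tau_K=1$ is a rescaling of time, and removes the weights $\tau_K$ used in~\cite{peet16}. Let $\Delta(\lambda)=\lambda I-A_0-\sum_iA_ie^{-\lambda\tau_i}$. The system is exponentially stable if and only if $\det\Delta$ has no zero in $\re\lambda\ge0$~\cite{hale}.

Let $Z=\R^n\times\prod_iL_2^n[-\tau_i,0]$, with elements $z=(x,\phi_i)$ and the standard inner product. The state-space and generator are
\[
X=\{z\in Z:\phi_i\in W_2^n,\ \phi_i(0)=x\},\qquad \mcl Az=\Bigl(A_0x+\sum_iA_i\phi_i(-\tau_i),\ \phi_i'\Bigr).
\]
After time $1$, the state of the semigroup is the history of a solution of~\eqref{eq:sys}, so the two notions of stability agree. The structured operators of~\cite{peet16} are
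\[
\mcl Pz=\bmat{Px+\sum_j\int Q_j\phi_j\\ Q_i(s)^Tx+S_i(s)\phi_i(s)+\sum_j\int R_{ij}(s,\theta)\phi_j(\theta)\,d\theta},
\]
where the multipliers $S_i\in W_2^{n\times n}$ are symmetric and, for all $i,j$,
\[
R_{ij}(s,\theta)=R_{ji}(\theta,s)^T,\qquad Q_j(s)=R_{ij}(0,s),\qquad P=Q_i(0)^T+S_i(0).
\]
We call $\mcl P$ a \emph{certificate} if, for some $\epsilon>0$,
\begin{equation}\label{eq:dual}
\ip{z}{\mcl Pz}\ge\epsilon\norm z^2\quad\text{and}\quad 2\ip{z}{\mcl{AP}z}\le-\epsilon\norm z^2\qquad\text{for all }z\in X.
\end{equation}
The main result of~\cite{peet16} is that a certificate implies stability. We say $\mcl P$ has \emph{degree $d$} if every $R_{ij}$ is a polynomial of degree at most $d$ in each variable. This places no restriction on the $S_i$.

Let $Z_d\subset Z$ be the subspace on which all $\phi_i\in\Pi_d^n$, and let $X_d=X\cap Z_d$. Fix a linear bijection $\mcl T:\R^{n_d}\to X_d$, where $n_d=n(1+Kd)$. The constraints above force the $S_i(0)$ to have a common value $S_0$. Put $\mcl Sz=(S_0x,S_i\phi_i)$. If $\mcl P$ has degree $d$, then $\mcl P-\mcl S$ is self-adjoint with range in $X_d$, so
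\begin{equation}\label{eq:param}
\mcl P=\mcl S+\mcl TY\mcl T^*,\qquad Y=Y^T.
\end{equation}
Conversely, every operator~\eqref{eq:param} is structured and has degree $d$. For $z\in Z$, define $m=\mcl T^*z$, $\tilde m=(\mcl{AT})^*z$, $g_i=A_i^Tx$ for $0\le i\le K$, and
\[
q_S(z)=2g_0^TS_0x+\sum_i\Bigl(x^TS_0x+g_i^TS_i(-\tau_i)g_i+\int\phi_i^TS_i'\phi_i\Bigr).
\]

\begin{lem}\label{lem:form}
For $z\in X$ and $r_i=\phi_i(-\tau_i)-g_i$,
\begin{equation}\label{eq:form}
2\ip{z}{\mcl{AP}z}=2m^TY\tilde m+q_S(z)-\sum_ir_i^TS_i(-\tau_i)r_i.
\end{equation}
The first inequality in~\eqref{eq:dual} implies $S_i\ge\epsilon I$. The second implies $S_i'\le-\epsilon I$ almost everywhere, and
\begin{equation}\label{eq:nec}
2m^TY\tilde m+q_S(z)\le-\epsilon\norm z^2\qquad\text{for all }z\in Z\text{ with bounded }\phi_i.
\end{equation}
\end{lem}
\begin{IEEEproof}
Integration by parts gives $2\int\phi_i^T(S_i\phi_i)'=\int\phi_i^TS_i'\phi_i+[\phi_i^TS_i\phi_i]_{-\tau_i}^0$. Completing the square in $\phi_i(-\tau_i)$ yields~\eqref{eq:form}. To obtain~\eqref{eq:nec}, approximate $\phi_i$ boundedly and almost everywhere by smooth functions with end values $x$ at $0$ and $g_i$ at $-\tau_i$. For the pointwise bounds, take $x=0$ and let $\phi_i$ be a fixed vector times a rapidly alternating sign, supported on a subinterval. Then $m,\tilde m\to0$, and only the multiplier terms remain.
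\end{IEEEproof}

The next lemma shows that positivity of $\mcl P$ is automatic for a stable system. It also holds when the first component of $\mcl A$ contains distributed terms, as in Section~\ref{sec:synth}.

\begin{lem}\label{lem:inertia}
Suppose $\mcl P$ has the form~\eqref{eq:param}, all $S_i(s)>0$, and the second inequality in~\eqref{eq:dual} holds. Then $\mcl P$ is invertible and $\mcl P(X)=X$. Moreover, $\mcl P$ is coercive if and only if $\mcl A$ is exponentially stable.
\end{lem}
\begin{IEEEproof}
The operator $\mcl S$ is invertible and maps $X$ onto $X$. Hence $\mcl Pz\in X$ implies $\mcl Sz\in X$, and so $z\in X$. In particular, $\mcl Pz=0$ implies $z\in X$, and then $z=0$ by the inequality. By the Fredholm alternative, $\mcl P$ is invertible, and $\mcl P(X)=X$.

Along a classical solution $y(t)$, the function $V=\ip{y}{\mcl P^{-1}y}$ satisfies $\dot V\le-\epsilon\norm{\mcl P^{-1}y}^2$. If $\mcl P$ is coercive, this proves exponential stability. If $\mcl A$ is stable, then $V$ decreases to $0$, so $V(0)\ge0$. Since $X$ is dense, $\mcl P^{-1}\ge0$, and therefore $\mcl P$ is coercive.
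\end{IEEEproof}

\section{A Frequency-Domain Form of the Dual Condition}\label{sec:freq}
We now eliminate $Y$. The following is a version of the strict KYP lemma, and the proof is Rantzer's~\cite{rantzer}.

\begin{lem}\label{lem:kyp}
Let $m,\tilde m:H\to\R^{n_d}$ be bounded linear maps on a real Hilbert space. Let $q$ be a bounded quadratic form which is a finite-rank form minus a coercive form. Suppose $q(\chi)<0$ for every complex $\chi\ne0$ such that either $m\chi=0$, or $\tilde m\chi=\lambda m\chi$ for some $\lambda\in\I\R$. Then there exist $Y=Y^T$ and $\epsilon>0$ such that $2(m\chi)^TY\tilde m\chi+q(\chi)\le-\epsilon\norm\chi^2$ on $H$.
\end{lem}
\begin{IEEEproof}
Use the coercive form as the inner product. The maps $m,\tilde m$ and the finite-rank form depend only on the projection onto a finite-dimensional subspace, so we may assume $\dim H<\infty$.

If no $Y$ exists, separation gives a matrix $VV^T\ne0$ with $\operatorname{tr}(qVV^T)\ge0$ and $\tilde mVV^Tm^T+mVV^T\tilde m^T=0$. The last identity implies $(\tilde m+m)V=(\tilde m-m)VU$ for a unitary $U$. Let $u_k$ be an orthonormal eigenbasis of $U$, with eigenvalues $\zeta_k$, and put $\chi_k=Vu_k$. Then $(\zeta_k-1)\tilde m\chi_k=(\zeta_k+1)m\chi_k$, so the hypothesis applies to each nonzero $\chi_k$. Thus $\operatorname{tr}(qVV^T)=\sum_kq(\chi_k)<0$, a contradiction.
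\end{IEEEproof}

In our setting, $m=0$ means that $\ip{z}{\xi}=0$ for all $\xi=(\xi_0,\xi_i)\in X_d$. Likewise, $\tilde m=\lambda m$ means that $\ip{z}{(\lambda-\mcl A)\xi}=0$, that is,
\begin{equation}\label{eq:weak}
(\lambda x-g_0)^T\xi_0+\sum_i\Bigl(\int\phi_i^T(\lambda\xi_i-\xi_i')-g_i^T\xi_i(-\tau_i)\Bigr)=0\qquad\text{for all }\xi\in X_d.
\end{equation}
We will test these equations with the following polynomials.

\begin{lem}\label{lem:poly}
Let $\lambda=\I\omega$ and $0<\tau\le1$. There exist complex $p_\infty,p,r\in\Pi_d$ with $p_\infty(0)=p(0)=1$ and $r(0)=0$ such that, on $[-\tau,0]$,
\[
\norm{p_\infty}=\frac{\sqrt\tau}{d+1},\qquad\norm{\lambda p-p'}\le\rho\sqrt\tau,\qquad\norm{e^{\lambda s}+\lambda r-r'}\le\kappa\sqrt\tau,
\]
where
\[
\rho=\min\Bigl\{\frac{|\omega|}{d+1},\frac{|\omega|^{d+1}}{d!\sqrt{2d+1}}\Bigr\},\qquad\kappa=\min\Bigl\{1,\frac{(d+1)|\omega|^d}{d!\sqrt{2d+1}}\Bigr\}.
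\]
\end{lem}
\begin{IEEEproof}
Let $\ell_k$ be the Legendre polynomials on $[-\tau,0]$ with $\ell_k(0)=1$, so that $\norm{\ell_k}^2=\tau/(2k+1)$. Take $p_\infty=(d+1)^{-2}\sum_{k\le d}(2k+1)\ell_k$.

Let $t_k$ be the Taylor polynomial of $e^{\lambda s}$ of degree $k$. The choice $p=t_d$ gives $\lambda p-p'=\lambda(\lambda s)^d/d!$. The choice $r=st_{d-1}$ gives $r'-\lambda r=t_{d-1}-(\lambda s)^d/(d-1)!$, which is within $(d+1)|\omega s|^d/d!$ of $e^{\lambda s}$. These prove the second bound in each minimum, and $r=0$ gives the first bound in $\kappa$.

It remains to prove the first bound in $\rho$ for $\omega\ne0$. The polynomial $p_k=\sum_j\lambda^{-j-1}D^j\ell_k$ solves $\lambda p_k-p_k'=\ell_k$. Hence $(|p_k|^2)'=-2\ell_k\re p_k$, where $\re p_k=-\ell_k'/\omega^2$ up to terms of degree at most $k-3$. Multiplying by $s+\tau$ and integrating, we obtain
\[
\tau|p_k(0)|^2=\norm{p_k}^2+\frac{2k}{\omega^2}\norm{\ell_k}^2\ge\frac{2k+1}{\omega^2}\norm{\ell_k}^2=\frac{\tau}{\omega^2}.
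\]
The functional $\lambda p-p'\mapsto p(0)$ on $\Pi_d$ therefore has squared norm $\sum_{k\le d}(2k+1)|p_k(0)|^2/\tau\ge(d+1)^2/(\tau\omega^2)$. This is the required bound.
\end{IEEEproof}

\section{A Converse Dual Stability Theorem for Multiple Delays}\label{sec:upper}

\begin{thm}\label{thm:upper}
Suppose System~\eqref{eq:sys} is exponentially stable. Let $a>\norm{A_0}+\sum_i\norm{A_i}$ and $M=\sup_{\omega\in\R}\norm{\Delta(\I\omega)^{-1}}$. If
\[
d\ge4a\qquad\text{and}\qquad(d!)^2\ge M(2a)^{2d+2},
\]
then there is a certificate of degree $d$ with $S_i(s)=(\eta-\sigma_is)I$ for some $\eta,\sigma_i>0$. In particular, the dual condition~\eqref{eq:dual} is necessary and sufficient for stability.
\end{thm}
\begin{IEEEproof}
Choose $a_i>\norm{A_i}$ with $\norm{A_0}+\sum_ia_i\le a$. Put $\sigma_i=1/a_i$ and
\begin{equation}\label{eq:q}
q(z)=\sum_i\sigma_i\bigl(\tau_i|g_i|^2-\norm{\phi_i}^2\bigr).
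\end{equation}
We verify the hypothesis of Lemma~\ref{lem:kyp}. Suppose that $z\ne0$ and $q(z)\ge0$. Then $x\ne0$ and
\[
\sum_i\sigma_i\norm{\phi_i}^2\le\sum_i\sigma_i\tau_i|g_i|^2\le a|x|^2.
\]
If $m=0$, test with $\xi_i=p_\infty\bar x$. The Cauchy-Schwarz inequality gives $|x|\le a|x|/(d+1)$, which is false.

Now suppose that~\eqref{eq:weak} holds with $\lambda=\I\omega$. Put $u_i=\phi_i-e^{-\lambda(s+\tau_i)}g_i$. Then~\eqref{eq:weak} becomes
\[
x^T\Delta(\lambda)\xi_0+\sum_i\int u_i^T(\lambda\xi_i-\xi_i')=0.
\]
We test first with $\xi_i=p\,\xi_0$, and then with $\xi_0=0$ and a single $\xi_i$ equal to $r$ times a vector. Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:tests}
|\Delta(\lambda)^Tx|\le\rho\sum_i\sqrt{\tau_i}\norm{u_i},\qquad\Bigl|\int e^{\lambda s}u_i\Bigr|\le\kappa\sqrt{\tau_i}\norm{u_i}.
\end{equation}
The second estimate controls the cross term in $\norm{\phi_i}^2$, so that
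\[
\norm{\phi_i}^2-\tau_i|g_i|^2\ge\norm{u_i}^2-2\kappa\sqrt{\tau_i}|g_i|\norm{u_i}\ge\tfrac12\norm{u_i}^2-2\kappa^2\tau_i|g_i|^2.
\]
Since $q(z)\ge0$, we obtain $\sum_i\sigma_i\norm{u_i}^2\le4\kappa^2a|x|^2$. The first estimate in~\eqref{eq:tests} now yields
\[
|\Delta(\lambda)^Tx|\le2a\rho\kappa|x|.
\]
If $|\omega|\ge2a$, the left side is at least $|\omega||x|/2$, while $2a\rho\kappa\le2a|\omega|/(d+1)<|\omega|/2$. If $|\omega|\le2a$, the left side is at least $|x|/M$, while $2a\rho\kappa<(2a)^{2d+2}/(d!)^2\le1/M$. Both cases are impossible.

Lemma~\ref{lem:kyp} therefore gives $Y$ with $2m^TY\tilde m+q(z)\le-\epsilon\norm z^2$. For the stated multipliers, $q_S=q+O(\eta|x|^2)$. By~\eqref{eq:form}, the second inequality in~\eqref{eq:dual} holds for all small $\eta>0$. Lemma~\ref{lem:inertia} gives the first.
\end{IEEEproof}

For fixed $a$, Stirling's formula shows that the least admissible $d$ is $(\frac12+o(1))\log M/\log\log M$ as $M\to\infty$.

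\medskip\noindent\textbf{LMI Form:} These certificates can be computed with no further relaxation. Consider the following LMIs in $Y$ and $\sigma_i>0$, of sizes $n_d$ and $n_d+nK$:
\begin{align}
m^TYm+\sum_i\sigma_i\int(-s)|\phi_i|^2&\ge0&&\text{for }z\in Z_{d-1},\label{eq:L1}\\
2m^TY\tilde m+q(z)&<0&&\text{for }z\in Z_d\setminus\{0\}.\label{eq:L2}
\end{align}
The matrix $Y$ in the proof satisfies~\eqref{eq:L2}, and satisfies~\eqref{eq:L1} by letting $\eta\to0$.

Conversely, suppose the LMIs hold. A component of $z$ orthogonal to $Z_d$ contributes only the negative term $-\sum_i\sigma_i\norm{\phi_i}^2$, so~\eqref{eq:L2} extends to $Z$. To extend~\eqref{eq:L1}, let $\pi_i$ be the projection of $\phi_i$ onto $\Pi_{d-1}^n$ with weight $-s$. Replacing $z$ by $(x+\sum_i\int(\phi_i-\pi_i),\pi_i)$ preserves $m$ and lowers the form by $\sum_i\sigma_i\int(-s)|\phi_i-\pi_i|^2$. Hence any solution gives a certificate for small $\eta$, and both inequalities in~\eqref{eq:dual} follow from weighted sums of squares with polynomial data.

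\section{Lower Bounds on the Degree}\label{sec:lower}
We now replace each $A_i$, $0\le i\le K$, by $hA_i$. This is equivalent to multiplying all delays by $h$. Call $h^*$ a \emph{delay margin} if the system is stable for $h$ in an interval $(h_0,h^*)$ and has imaginary characteristic roots at $h^*$. These roots are nonzero, since a root at zero would persist for all $h$. Call the margin \emph{regular} if they are simple and cross the axis with nonzero speed. Define
\[
\delta_d=h^*-\sup\{h\in(h_0,h^*):\text{a certificate of degree $d$ exists}\},
\]
and define $\delta_d^{\rm aff}\ge\delta_d$ in the same way using only affine $S_i$. At a regular margin, $M\le c/(h^*-h)$ near $h^*$, so Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:up}
\delta_d\le\delta_d^{\rm aff}\le(c/d)^{2d}\qquad\text{for large }d.
\end{equation}

For the lower bounds, we construct vectors which violate~\eqref{eq:nec}. Let $E_\lambda=e^{-\lambda s}\Pi_d$.

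\begin{lem}\label{lem:obst}
Let $S_0\ge0$, $\lambda\in\I\R$ and $|\zeta_i|=1$, and suppose $\lambda x=g_0+\sum_i\zeta_ie^{-\lambda\tau_i}g_i$. Put $\varpi_i=-g_i^*S_i'g_i$. Suppose that for each $i$ with $g_i\ne0$ there is a bounded function $f_i$ such that
\begin{equation}\label{eq:f}
\int\varpi_i|f_i|^2\le\int\varpi_i,\qquad\int f_iF'=\zeta_iF(0)-F(-\tau_i)\quad\text{for all }F\in E_\lambda.
\end{equation}
Then $z=(x,e^{-\lambda(s+\tau_i)}f_ig_i)$ satisfies~\eqref{eq:weak} and $q_S(z)\ge0$.
\end{lem}
\begin{IEEEproof}
Put $y_i=\zeta_ie^{-\lambda\tau_i}g_i$. Applying~\eqref{eq:f} to $F=e^{-\lambda s}g_i^T\xi_i$ shows that the $i$th summand in~\eqref{eq:weak} is $-y_i^T\xi_0$. This proves~\eqref{eq:weak}. Next, $g_0=\lambda x-\sum_iy_i$ and $g_i^*S_i(-\tau_i)g_i=y_i^*S_0y_i+\int\varpi_i$. Therefore
\[
q_S(z)=\sum_i\Bigl((x-y_i)^*S_0(x-y_i)+\int\varpi_i(1-|f_i|^2)\Bigr)\ge0.
\]
\end{IEEEproof}

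The functions $f_i$ will exist because elements of $E_\lambda$ cannot approximate a constant, or one another, too well.

\begin{lem}\label{lem:rigid}
Fix $\tau\in(0,1]$ and $J\ge2$. Let $\lambda_1,\dots,\lambda_J\in\I\R$ be bounded, and bounded away from zero and from each other. For $F_j\in E_{\lambda_j}$ and any constant $\mu$, we have on $[-\tau,0]$
\begin{align}
\sup|F_1|&\le c^dd^{d}\norm{F_1'-\mu}_1,\label{eq:ra}\\
\sup|F_1|&\le c^dd^{Jd/(J-1)}\max_j\norm{F_1'-F_j'}_1.\label{eq:rb}
\end{align}
\end{lem}
\begin{IEEEproof}
We first prove a general estimate. Suppose $F_1=\sum_jB_j(D)H_j$, where the $H_j$ are smooth and the polynomials $B_j$ have degree at most $N\le cd$ and coefficients at most $c^d$. We claim that
\begin{equation}\label{eq:claim}
\sup|F_1|\le c^dd^N\sum_j\norm{H_j}_1.
\end{equation}
Write $F_1=e^{-\lambda_1s}p$, and let $|p|_1\ge\sup|F_1|$ be the sum of the moduli of the coefficients of $p$. Put $\psi=(-s(s+\tau))^N$. Integration by parts and Cauchy's estimates give
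\[
\int\psi|p|^2=\sum_j\int H_j\,B_j(-D)\bigl(\psi\bar pe^{\lambda_1s}\bigr)\le c^dN!\,|p|_1\sum_j\norm{H_j}_1.
\]
On the middle half of the interval, $\psi\ge c^{-d}$. Expanding $p$ in Legendre polynomials there shows that $\int\psi|p|^2\ge c^{-d}|p|_1^2$. This proves~\eqref{eq:claim}.

Put $y_j=-\lambda_j$, so that $(D-y_j)^{d+1}$ annihilates $E_{\lambda_j}$. Let $\Lambda_l$ be the Taylor polynomial of degree $d$ of $y^{-l}$ at $y_1$, for $l=1,2$. Its coefficients are at most $c^d$, and $F_1=\Lambda_l(D)D^lF_1$. Thus $F_1=\Lambda_2(D)D(F_1'-\mu)$, and~\eqref{eq:ra} follows from~\eqref{eq:claim}.

For~\eqref{eq:rb}, we use a residue construction of Hermite-Pad\'e type. Put $k=\lceil(d+1)/(J-1)\rceil$, $N=Jk-1$ and $Q(t)=\prod_j(t-y_j)^k$. Write $\Lambda_1(y)=\sum_{l=0}^N\binom Nl(-1)^lb_ly^{N-l}$. Let $\pi(t)$ be the polynomial part of $Q(t)\sum_lb_lt^{-l-1}$, and define
\[
B_j(y)=\operatorname*{Res}_{t=y_j}\frac{(y-t)^N\pi(t)}{Q(t)}.
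\]
Since $\pi/Q=\sum_lb_lt^{-l-1}+O(t^{-N-2})$ at infinity, we have $\sum_jB_j=\Lambda_1$. Integration over small circles bounds the coefficients of $B_j$ by $c^d$. Each $B_j$ is divisible by $(y-y_j)^{N-k+1}$, and $N-k+1\ge d+1$, so $B_j(D)F_j'=0$. Hence
\[
F_1=\Lambda_1(D)F_1'=\sum_jB_j(D)(F_1'-F_j').
\]
Since $N\le Jd/(J-1)+J$,~\eqref{eq:claim} gives~\eqref{eq:rb}.
\end{IEEEproof}

\begin{thm}\label{thm:lower}
At any delay margin, the following hold for large $d$.
\begin{enumerate}
\item $\delta_d^{\rm aff}\ge(cd)^{-2d}$.
\item $\delta_d\ge(cd)^{-4d}$.
\item If $K=1$, $A_1$ has rank one, and there are $J$ distinct imaginary roots at $h^*$, then $\delta_d\ge(cd)^{-2dJ/(J-1)}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Suppose a certificate of degree $d$ exists at some $h$ near $h^*$. Let $\lambda^*$ be an imaginary root at $h^*$, with left null vector $x\ne0$. Put $\lambda=\lambda^*h/h^*$ and $\zeta_i=e^{(\lambda-\lambda^*)\tau_i}$. Then $|\zeta_i-1|\le c(h^*-h)$, and the equation for $x$ in Lemma~\ref{lem:obst} holds with $g_i=hA_i^Tx$. If all the $f_i$ exist, that lemma contradicts~\eqref{eq:nec}, because $\tilde m=\lambda m$ makes the term containing $Y$ vanish.

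Fix $i$ with $g_i\ne0$. By Lemma~\ref{lem:form}, $\varpi_i$ is bounded below by a positive constant. Let $\varpi=\varpi_i/\int\varpi_i$, and suppose that
\begin{equation}\label{eq:R}
\sup|F|\le\Gamma\norm{F'-\mu\varpi}_1\qquad\text{for all }F\in E_\lambda,\text{ where }\mu=\int F'.
\end{equation}
If $|\zeta_i-1|\le1/(6\Gamma^2)$, then since $|\mu|\le2\sup|F|$,
\[
|\zeta_iF(0)-F(-\tau_i)|^2\le|\mu|^2+6|\zeta_i-1|\sup|F|^2\le|\mu|^2+\int\frac{|F'-\mu\varpi|^2}{\varpi}=\int\frac{|F'|^2}{\varpi}.
\]
The Riesz representation theorem now gives $G\in E_\lambda$ for which $f_i=\overline{G'}/\varpi$ satisfies~\eqref{eq:f}. Consequently, if~\eqref{eq:R} holds for every $i$ at one root, then $h^*-h\ge1/(c\Gamma^2)$.

If the $S_i$ are affine, then $\varpi$ is constant, and~\eqref{eq:ra} gives~\eqref{eq:R} with $\Gamma=c^dd^d$. This proves the first statement.

For the others, let $\lambda_1,\dots,\lambda_J$ correspond to distinct roots, and let $\Gamma$ be twice the constant in~\eqref{eq:rb}. We claim that, for any $\varpi$,~\eqref{eq:R} holds at some $\lambda_j$. Otherwise, choose a violating $F_j\in E_{\lambda_j}$ for each $j$. Applying~\eqref{eq:rb} with the other functions set to zero shows that $\int F_j'\ne0$, so we may normalize $\int F_j'=1$. Relabel so that $\sup|F_1|$ is largest. Then $\norm{F_1'-F_j'}_1<2\sup|F_1|/\Gamma$ for all $j$, which contradicts~\eqref{eq:rb}.

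For the second statement, take $J=2$ and $\lambda_2=\bar\lambda_1$. Since $\varpi$ is real,~\eqref{eq:R} holds at $\lambda_1$ if and only if it holds at $\lambda_2$. It therefore holds at $\lambda_1$ for every $i$. For the third, every $g_1$ is a multiple of one fixed real vector. Hence $\varpi$ is the same at all roots, and we use the root supplied by the claim.
\end{IEEEproof}

Combining~\eqref{eq:up} with Theorem~\ref{thm:lower}, we find that at every regular delay margin
\[
\delta_d^{\rm aff}=e^{-2d\log d+O(d)},\qquad e^{-4d\log d-O(d)}\le\delta_d\le e^{-2d\log d+O(d)}.
\]

\section{A Converse Theorem for Controller Synthesis}\label{sec:synth}
We now add a disturbance $w$, a control $u$ and an output $y$:
\begin{align*}
\dot x(t)&=A_0x(t)+\sum_iA_ix(t-\tau_i)+B_1w(t)+B_2u(t),\\
y(t)&=C_0x(t)+\sum_iC_ix(t-\tau_i)+D_1w(t)+D_2u(t).
\end{align*}
Put $\mcl B_2u=(B_2u,0)$ and $\mcl Cz=C_0x+\sum_iC_i\phi_i(-\tau_i)$. As in~\cite{peet20}, the controllers have the form
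\[
\mcl Kz=K_0x+\sum_iK_{1i}\phi_i(-\tau_i)+\sum_i\int K_{2i}\phi_i,\qquad K_{2i}\in L_2.
\]
Let $\gamma_{\mcl K}$ be the $L_2$ gain from $w$ to $y$ under a stabilizing $\mcl K$. Let $\gamma^*=\inf\gamma_{\mcl K}$, with $\gamma^*=\infty$ if no controller stabilizes. The convex condition of~\cite{peet20} asks for a coercive $\mcl P$, an operator $\mcl Z$ and $\epsilon>0$ such that
\begin{equation}\label{eq:hinf}
2\ip{z}{(\mcl{AP}+\mcl B_2\mcl Z)z}+2v^T(\mcl{CP}+D_2\mcl Z)z+\Phi\le-\epsilon\norm z^2
\end{equation}
for all $z\in X$ and all $v,w$, where $\Phi=2w^T(B_1^Tx+D_1^Tv)-\gamma|w|^2-\gamma|v|^2$.

Let $\gamma_d$ be the infimum of feasible $\gamma>0$ when $\mcl P$ has degree $d$ and $\mcl Z=L\mcl T^*$ for a matrix $L$. In this section $g_i=A_i^Tx+C_i^Tv$. With this change, the $\mcl S$-terms in~\eqref{eq:form} also include $2v^T\mcl{CS}z$.

\begin{thm}\label{thm:synth}
For every stabilizing $\mcl K$, there is a constant $c$ such that $\gamma^*\le\gamma_d\le\gamma_{\mcl K}+c/d$ for large $d$. Hence $\gamma_d\to\gamma^*$, and~\eqref{eq:hinf} is feasible for some $d$ and $\gamma$ if and only if a stabilizing controller exists.
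\end{thm}
\begin{IEEEproof}
The lower bound is the sufficiency result of~\cite{peet20}. Indeed, Lemma~\ref{lem:inertia} applies to the feedback $\mcl Z\mcl P^{-1}$ and proves stability. For a closed-loop state $\xi$, take $z=\mcl P^{-1}\xi$ and $v=y/\gamma$ in~\eqref{eq:hinf}. This gives $\frac{d}{dt}\ip{\xi}{\mcl P^{-1}\xi}\le\gamma|w|^2-|y|^2/\gamma$.

For the upper bound, put $\hat{\mcl A}=\mcl A+\mcl B_2\mcl K$ and $\hat{\mcl C}=\mcl C+D_2\mcl K$. Let $\hat\Delta(\lambda)$ and $\hat C(\lambda)$ be the closed-loop characteristic matrix and output symbol. On the imaginary axis, $\hat C$ is bounded and
\[
\lVert\hat\Delta^{-1}\rVert\le\frac{c}{1+|\omega|},\qquad\lVert\hat C\hat\Delta^{-1}B_1+D_1\rVert\le\gamma_{\mcl K}.
\]
In particular, $\norm{D_1}\le\gamma_{\mcl K}$. We apply Lemma~\ref{lem:kyp} to $\chi=(z,v,w)$, with $m=\mcl T^*z$ and $\tilde m=(\hat{\mcl A}\mcl T)^*z+(\hat{\mcl C}\mcl T)^Tv$. Write $\norm\phi^2=\sum_i\norm{\phi_i}^2$.

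If $\tilde m=\lambda m$, then $\langle z,(\lambda-\hat{\mcl A})\xi\rangle=v^T\hat{\mcl C}\xi$ on $X_d$. Test with $\xi_i=p\,\xi_0$. Variation of constants gives $\sup|p-e^{\lambda s}|\le\norm{\lambda p-p'}\le|\omega|/d$, and so
\[
|\hat\Delta^Tx-\hat C^Tv|\le c|\omega|(\norm z+|v|)/d.
\]
If instead $m=0$, testing with $p_\infty$ gives $|x|\le c\norm\phi/d$. In either case, for large $d$,
\begin{equation}\label{eq:est}
|x|\le c|v|+\frac cd\norm\phi,\qquad|B_1^Tx+D_1^Tv|\le\gamma_{\mcl K}|v|+\frac cd(\norm\phi+|v|).
\end{equation}

Take $S_i=(\eta-s/d)I$ with $0<\eta\le1/d$. By~\eqref{eq:form} and Young's inequality, there is a constant $c_1$ such that both $2\ip{z}{\mcl{AS}z}+2v^T\mcl{CS}z$ and $2\langle z,\hat{\mcl A}\mcl Sz\rangle$ are at most
\[
q_1=\frac1d\Bigl(c_1|x|^2+c_1|v|^2-\frac12\norm\phi^2\Bigr).
\]
Under~\eqref{eq:est}, and for large $d$,
\[
q_1+\Phi\le-\frac{\norm\phi^2}{8d}+\Bigl(\gamma_{\mcl K}+\frac cd-\gamma\Bigr)(|v|^2+|w|^2).
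\]
If $\gamma>\gamma_{\mcl K}+c/d$, this is negative unless $\chi=0$. Lemma~\ref{lem:kyp} gives $Y$ with $2m^TY\tilde m+q_1+\Phi\le-\epsilon\norm\chi^2$.

Let $\mcl P=\mcl S+\mcl TY\mcl T^*$. The first bound by $q_1$ proves~\eqref{eq:hinf} with $L=\mcl{KT}Y$. The second, with $v=w=0$, gives $2\langle z,\hat{\mcl A}\mcl Pz\rangle\le-\epsilon\norm z^2$. Since $\hat{\mcl A}$ is stable, $\mcl P$ is coercive by Lemma~\ref{lem:inertia}.
\end{IEEEproof}

\noindent\textbf{LMI Form:} The matrix $Y$ above does not depend on $\eta$. The same bounds are therefore achieved by a finite semidefinite program in $Y,L,\sigma_i,\gamma$. Its constraints are~\eqref{eq:L1} and negative definiteness, for $z\in Z_d$ and all $v,w$, of
\[
2m^TY\bigl((\mcl{AT})^*z+(\mcl{CT})^Tv\bigr)+2(Lm)^T(B_2^Tx+D_2^Tv)+q+\Phi,
\]
where $q$ is given by~\eqref{eq:q}.

\section{Validation of the Rates}\label{sec:ex}
In this section, we test the sharpness of the bounds on three examples. All three are treated analytically.

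\paragraph*{Example A} The exponent $4$ is attained. Consider $\dot x(t)=-hx(t-1)$, the first example of~\cite{peet16}, whose margin is $\nu=\pi/2$. We show that
\[
\delta_d=e^{-4d\log d+O(d)},
\]
using a multiplier of degree at most $2d+1$. By Theorem~\ref{thm:lower}, only the upper bound is needed. Let $h\in[1,\nu)$ and $\delta=\nu-h$. Write $\varepsilon_d=(c/d)^d$, where $c$ may again change from line to line.

We first construct the multiplier from the normalized reverse Bessel polynomials. Define
\[
e_k(s)=e^{-\I\nu s}\sum_{j=0}^k\alpha_{kj}\frac{(\I\nu s)^j}{j!},\qquad\alpha_{kj}=\prod_{l=0}^{j-1}\frac{2k-2l}{2k-l}\in(0,1].
\]
Then $e_k(0)=1$ and $|e_k(s)|\le e^{2\nu|s|}$ for complex $s$. Comparison of coefficients gives $e_k'=\nu^2se_{k-1}/(2k-1)$. By induction, for real $s$,
\[
|\im e_k(s)|\le\frac{|\nu s|^{2k+1}}{(2k+1)!!\,(2k-1)!!}.
\]
The antiderivative $G$ of $e_d$ in $E_{\I\nu}$ satisfies $G(0)=\I/(b\nu)$, where $b=1/\sum_j\alpha_{dj}\le1$. Put
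\[
F_*=e_d+bG+(1-b)se_{d-1}\in E_{\I\nu}.
\]
Then $F_*(0)=1+\I/\nu$ and $|F_*'(s)|\le ce^{c|s|}$. On $[-1,0]$, we have $F_*'=1+O(1/d)$ and $\im F_*'=O(\varepsilon_d^2)$. Let $\varpi$ be the real part of the Taylor polynomial of $F_*'$ of degree $2d$. For large $d$, we have $\frac12\le\varpi\le2$ and $F_*'-\varpi=O(\varepsilon_d^2)$ on $[-1,0]$.

Take $S=\eta+\int_s^0\varpi$. As in Theorem~\ref{thm:upper}, it suffices to verify Lemma~\ref{lem:kyp} for $q=|g_1|^2\int\varpi-\int\varpi|\phi|^2$. Suppose some $z\ne0$ with $q(z)\ge0$ violates its hypothesis. Then $\norm\phi\le2h|x|$. For large $d$, the test with $p_\infty$ excludes $m=0$, and the first estimate in~\eqref{eq:tests} excludes $|\omega|\ge4$. By conjugation, we may take $0\le\omega\le4$.

Write $\phi=e^{-\lambda(s+1)}fg_1$ and $\beta=-1-\lambda e^\lambda/h$. Then~\eqref{eq:weak} reads $\int(f-1)F'=\beta F(0)$ on $E_\lambda$, and $q\ge0$ reads $\re\int\varpi(f-1)\le-\frac12\int\varpi|f-1|^2$. Young's inequality gives
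\begin{equation}\label{eq:key}
\re(\beta F(0))\le\frac12\int\frac{|F'-\varpi|^2}{\varpi}\qquad\text{for all }F\in E_\lambda.
\end{equation}

We apply~\eqref{eq:key} twice. First, choose $|\zeta|=1$ with $\beta\zeta=|\beta|$. Let $F=e^{-\lambda s}p$, where $p$ is the Taylor polynomial of degree $d$ of $e^{\lambda s}(\zeta+\int_0^sF_*')$. Then $F'-\varpi=O(\varepsilon_d)$, so $|\beta|=O(\varepsilon_d^2)$. On the compact range of $(h,\omega)$, $\beta$ vanishes only at $h=\omega=\nu$. With $t=\omega-\nu$,
\[
\beta=(\delta+t)/\nu+\I t+O(\delta^2+t^2).
\]
Hence $\delta+|t|=O(\varepsilon_d^2)$. Second, take $F=e^{-\I ts}F_*$, for which $F'-\varpi=O(\varepsilon_d^2)$. The left side of~\eqref{eq:key} is $\delta/\nu+O(\delta^2+t^2)$, so $\delta=O(\varepsilon_d^4)$. A certificate therefore exists whenever $\delta>(c/d)^{4d}$, as claimed.

\paragraph*{Example B} The exponent $2$ cannot be increased, even with arbitrary multipliers. Let $J$ be even and $U(\lambda)=\prod_{k=1}^{J/2}(\lambda^2+4\pi^2k^2)$. The function
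\[
U(\lambda)-\epsilon\,\frac{U'(\lambda)}{\lambda}\bigl(1-e^{-h\lambda}\bigr)
\]
is the characteristic function of a companion-form system with one delay $h$ and $\operatorname{rank}A_1=1$. Fix a small $\epsilon>0$. By Rouch\'e's theorem, for $h$ near $1$ there are exactly $J$ roots in $\re\lambda\ge-1$, all simple. At $h=1$ they are $\pm2\pi\I k$, and there $d\lambda/dh=\epsilon/(1-\epsilon/\lambda)$ has positive real part. Thus $h^*=1$ is a regular margin with $J$ imaginary roots.

Theorem~\ref{thm:lower} gives $\delta_d\ge(cd)^{-2dJ/(J-1)}$. Since $M\le c/(1-h)$, every certificate has degree at least
\[
\Bigl(\frac{J-1}{2J}-o(1)\Bigr)\frac{\log M}{\log\log M}\qquad\text{as }h\uparrow1.
\]
As $J$ is arbitrary, the constant $\frac12$ obtained from Theorem~\ref{thm:upper} is optimal.

\paragraph*{Example C} Convergence of $\gamma_d$ can be algebraic. Consider the system without control
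\[
\dot x_1=-x_1+w,\quad\dot x_2=-x_2+x_1(t-\tfrac12),\quad\dot x_3=-x_3+x_1(t-1),\quad y=x_2(t-\tfrac12)-x_3.
\]
Its transfer function is zero, so $\gamma^*=0$. The $L_1$ Markov inequality~\cite{hst} states that $\norm{p'}_1\le cd^2\norm p_1$ for $p\in\Pi_d$ on $[-1,0]$. Hence, if $\lambda=\I c_2d^2$ with $c_2$ large, then $2\sup|F|\le\norm{F'}_1$ on $E_\lambda$. By the Hahn-Banach theorem, some $f_2$ with $|f_2|\le1$ satisfies the second condition in~\eqref{eq:f} for $\zeta_2=-1$. Take also $\zeta_1=1$, $f_1=1$ and $v=1$, and solve $\lambda x=g_0+\sum_i\zeta_ie^{-\lambda\tau_i}g_i$. This gives $B_1^Tx=2e^{-\lambda}/(\lambda+1)^2$.

Lemmas~\ref{lem:form} and~\ref{lem:obst} hold with the $g_i$ of Section~\ref{sec:synth}, by the same proofs. Thus, if~\eqref{eq:hinf} is feasible, then $S_i'\le0$, the first condition in~\eqref{eq:f} holds, and $\Phi\le0$ for all complex $w$. This forces $\gamma\ge|B_1^Tx|$, and so $\gamma_d\ge2/(1+c_2^2d^4)$.

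\section{Conclusion}
We have shown that the structure imposed on the dual Lyapunov-Krasovskii functional causes no conservatism, either in stability analysis or in $H_\infty$ state-feedback synthesis. For stability, the worst-case degree is $(\frac12+o(1))\log M/\log\log M$, and affine multipliers achieve it. At a regular delay margin, general multipliers can reduce the degree asymptotically by at most a factor of two, and Example~A attains this factor. For $H_\infty$ performance the picture is less complete. When the optimum is attained, the worst-case error lies between $d^{-4}$ and $d^{-1}$, and we have not determined the exact power. Output feedback is not treated here.

\end{document}
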